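\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Harmonic Superpositions of p-branes at Arbitrary Angles\\ in Various Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All superpositions of smeared extremal p-branes with independent harmonic
functions are determined for gravity coupled to any number of dilatons and
forms, in any dimension, with at least three transverse directions. The
relative angles and boosts are arbitrary and supersymmetry is not assumed.
A superposition exists if and only if every two branes are parallel, or
orthogonal and subject to the known intersection rules, or carry the same
type of charge with $\Delta=4$ and differ by an $SU(2)$ rotation or a null
rotation. No further condition arises for three or more branes. The solution
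is unique and is given explicitly by an iterated harmonic function rule.
For ordinary dilatons it follows that static branes can be superposed at
oblique angles only if $D\le 11$.
\end{abstract}

\section{Introduction}
Intersecting p-branes are the main source of explicit extremal black holes
in higher dimensional gravity. In $D=10,11$ they are built by the harmonic
function rule \cite{Ts}. For general dimensions and couplings this rule was
derived from the field equations in \cite{IM,AR,AEH}. Aref'eva, Ivanov and
Rytchkov \cite{AIR} presented the general electric and magnetic solution of
this kind. It has a diagonal metric and one harmonic function per brane,
and the intersections obey characteristic equations. Block-orthogonal
\cite{IM2} and non-extremal \cite{Oh} extensions also deal with branes at
right angles.

Branes at other angles have mostly been found with the help of supersymmetry
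\cite{BDL}. Solutions are known for any number of D-branes rotated by a
common $SU(2)$ \cite{BMM} or $U(3)$ \cite{BLL}. Null rotations also preserve
supersymmetry \cite{null}, and a solution for two D-strings in this position
was given in \cite{CCL}. The lack of a general solution for D3-branes at
angles was noted in \cite{Pi}. The work closest to ours is that of Abbaspur
and Arfaei \cite{AA}. For a pair of p-branes in $D$ dimensions meeting in a
$(p-2)$-brane, they obtained the relation between the angles from an
integrability condition and found the $SU(2)$ solution. Pairs were also
studied in the probe approximation \cite{Ab}.

Here we solve the problem for any number of branes in any relative position,
in the general theory of \cite{AIR}. We find necessary and sufficient
conditions for a superposition, prove that it is unique, and construct it.
Neither a common complex structure nor a common rest frame is required. To
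our knowledge the classification and the general solution are new. We use
the well known description of extremal solutions as null totally geodesic
surfaces of a sigma model \cite{CG,AA}.

Section 2 describes a single brane as an operation on the metric. Section 3
states the theorem and reduces the field equations. The conditions are shown
to be necessary in Section 4 and sufficient in Section 5. Section 6 gives
the mass and the horizon area, Section 7 the bound on the dimension, and
Section 8 examples in supergravity.

\section{Single p-brane solutions}
We work in Lorentzian signature with the action
\begin{equation}\label{act}
 \frac1{2\kappa^2}\int d^DX\sqrt{-G}\Big(R-\frac12\nabla\phi\cdot\nabla\phi
 -\sum_I\frac{e^{-\alpha_I\cdot\phi}}{2(d_I+1)!}F^{(I)2}_{d_I+1}\Big),
\end{equation}
where $\phi,\alpha_I\in\mathbb R^l$ and $1\le d_I\le D-3$. The product on
$\mathbb R^l$ is non-degenerate and may be indefinite. Each field gives two
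{\it classes} of branes: an electric class $K$ with
$(d_K,\alpha_K)=(d_I,\alpha_I)$, and a magnetic class $\bar K$ with
$(d_{\bar K},\alpha_{\bar K})=(D-2-d_I,-\alpha_I)$. Both have the same values of
\[
 \Delta=\alpha\cdot\alpha+\frac{2d(D-2-d)}{D-2},\qquad
 m=\frac\Delta2,\qquad \sigma=\frac4\Delta .
\]
We assume $\Delta>0$, which is automatic for a positive definite product.

Let $D=n+s+2$ with $s\ge1$. The branes lie in Minkowski space
$(W,\eta)=\mathbb R^{1,n-1}$, with coordinates $y^i$, and are smeared over it.
All fields depend on $x\in\mathbb R^{s+2}$ only, and
\begin{equation}\label{met}
 ds^2=g_{ij}\,dy^idy^j+e^{2B}dx^\beta dx^\beta .
\end{equation}
Here $g$ is an arbitrary Lorentzian matrix. We write $M=(g,\phi)$. Put
$V_K=\Lambda^{d_K}W$, and give $V=\bigoplus_KV_K$ the scalar product
\[
 \la u,v\ra=-e^{\alpha_K\cdot\phi}g(u,v),\qquad u,v\in V_K,
\]
with different classes orthogonal. For $u\in V_K$ the functional
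$\la u,\cdot\ra$ is a $d_K$-form on $W$. The field strengths are described by
vectors $\pi_\beta=\sum_K\pi^K_\beta\in V$:
\begin{equation}\label{F}
 F^{(I)}={\cal F}_K+e^{\alpha_I\cdot\phi}*{\cal F}_{\bar K},\qquad
 {\cal F}_K=\sqrt2\,dx^\beta\wedge\la\pi^K_\beta,\cdot\ra .
\end{equation}

A {\it brane} is a class $K$ together with an oriented timelike subspace
$\Pi\subset W$ of dimension $d=d_K$. Let $q\in V_K$ be its simple
$d$-vector, normalized by $\eta(q,q)=-1$. For any $M$ in which $\Pi$ is
timelike, put $|q|=\la q,q\ra^{1/2}$ and $\hat q=q/|q|$. Let $P$ be the
$g$-orthogonal projector on $\Pi$, and $P^\perp=1-P$. We define the
{\it stretching} $\Phi^h$ of $M$ by
\begin{equation}\label{str}
\begin{gathered}
 H=1+h\,|q|,\qquad \phi\mapsto\phi-\frac\sigma2\,\alpha\ln H,\\
 g\mapsto H^{\frac{\sigma d}{D-2}}
 \big[H^{-\sigma}g(P\,\cdot,P\,\cdot)+g(P^\perp\cdot,P^\perp\cdot)\big].
\end{gathered}
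\end{equation}
The usual extremal p-brane is $M=\Phi^h(\eta,0)$ with $h(x)$ harmonic,
$e^{2B}=H^{\sigma d/(D-2)}$ and $\pi_\beta=q\,\partial_\beta h/\sqrt m$.

We need the infinitesimal form of (\ref{str}). An element $Y=(X,\xi)$ of
$\fg=\mathfrak{gl}(W)\oplus\mathbb R^l$ acts on $V_K$ as the derivation $X$
plus the number $\alpha_K\cdot\xi$. Its adjoint is $Y^\dagger=(X^\dagger,\xi)$,
where $X^\dagger$ is the $g$-adjoint. A variation of $M$ is described by the
self-adjoint element $J=(\frac12g^{-1}\delta g,\frac12\delta\phi)$. Define a
non-degenerate form on $\fg$ and a map $\mu:V\times V\to\fg$ by
\[
 (Y,Y')=\tr XX'+\frac1s\tr X\tr X'+2\,\xi\cdot\xi',\qquad
 (\mu(u,v),Y)=\la v,Yu\ra .
\]
For fixed $u,v$ these definitions give
\begin{equation}\label{var}
 \mu(u,v)^\dagger=\mu(v,u),\qquad
 \delta\la u,v\ra=2\la u,Jv\ra,\qquad
 \delta\mu(u,v)=2\mu(u,Jv).
\end{equation}

To a brane we attach the element
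\[
 T=\frac1m\Big(P-\frac d{D-2},\ \frac\alpha2\Big)\in\fg .
\]
On a multivector of class $(d',\alpha')$ with $\nu$ legs in $\Pi$ and the
others in $\Pi^\perp$, it acts as the number
\begin{equation}\label{eig}
 \frac1m\Big(\nu-\frac{dd'}{D-2}+\frac{\alpha\cdot\alpha'}2\Big).
\end{equation}
In particular $T=1-j/m$ on the subspace $V^{(j)}\subset V_K$ with $j$ legs
in $\Pi^\perp$. Let $V'$ be the sum of the $V^{(j)}$ with $j\ge2$ and of all
other classes.

Write $\fg=\fg^-\oplus\fg^0\oplus\fg^+$, where
$\fg^-={\rm Hom}(\Pi,\Pi^\perp)$, $\fg^+=(\fg^-)^\dagger$, and $\fg^0$ commutes
with $T$. Then ${\rm ad}\,T=\pm1/m$ on $\fg^\pm$. Also $\fg^+q=0$,
$\fg^0q=V^{(0)}$, and $Z\mapsto Zq$ is an isomorphism of $\fg^-$ onto
$V^{(1)}$. We have $\la q,Yq\ra=|q|^2(\tr PX+\alpha\cdot\xi)$ and
$\la Zq,Yq\ra=|q|^2\tr Z^\dagger X$ for $Z\in\fg^-$. Hence
\begin{equation}\label{mu}
 \mu(q,q)=m|q|^2T,\qquad \mu(Zq,q)=|q|^2Z,\qquad
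 \mu(v,q)=0\quad(v\in V').
\end{equation}

The stretching leaves $P$ unchanged and multiplies the scalar product on
$V^{(j)}$ by $H^{2j/m-2}$, so that $|q|\mapsto|q|/H$. Therefore $\Phi^h$ is
the flow of the variation $J=-|q|T$.

\section{Composite p-brane solutions}
Take branes $a=1,\dots,N$. Let $M$, $B$ and $\pi_a\in V$ be smooth functions
of $h=(h_1,\dots,h_N)$ on a ball around $0$. Write
$\partial_a=\partial/\partial h_a$, and let $J_a\in\fg$ describe
$\partial_aM$. These functions form a {\it harmonic superposition} of the
branes if two requirements hold.
\begin{enumerate}
\item For all locally defined harmonic functions $h_a(x)$ with values in
the ball, the fields (\ref{met}), (\ref{F}) with
$\pi_\beta=\sum_a\pi_a\partial_\beta h_a$ solve the equations of (\ref{act}).
\item To first order in $h$ they are the sum of the single branes. That is,
at $h=0$ we have $M=(\eta,0)$, $B=0$, $J_a=-T_a$ and $\pi_a=q_a/\sqrt{m_a}$.
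\end{enumerate}
Nothing else is assumed about the dependence on $h$. In particular we do not
impose the gauge and ``no-force'' conditions of \cite{AIR}.

Two branes $a,b$ are called {\it compatible} at $M$ if they are in one of
the following positions with respect to $g$.
\begin{description}
\item[(P)] {\it Parallel.} The classes coincide and $\hat q_a=\hat q_b$.
\item[(O)] {\it Orthogonal.} The projectors $P_a,P_b$ commute and
\begin{equation}\label{rule}
 \dim(\Pi_a\cap\Pi_b)=\frac{d_ad_b}{D-2}-\frac{\alpha_a\cdot\alpha_b}2 .
\end{equation}
If both branes belong to the same field $F^{(I)}$, then also $\Delta\ne2$.
\item[(A)] {\it $SU(2)$ angle.} The classes coincide, $\Delta=4$, and
\[
 \hat q_a=\omega\wedge e_1\wedge e_2,\qquad
 \hat q_b=\omega\wedge(e_1\cos\theta+n_1\sin\theta)\wedge
 (e_2\cos\theta+n_2\sin\theta).
\]
Here $0<\theta<\pi/2$, the vectors $e_1,e_2,n_1,n_2$ are spacelike and
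orthonormal, and $\omega$ is a simple multivector orthogonal to them.
\item[(N)] {\it Null rotation.} The classes coincide, $\Delta=4$, and
\[
 \hat q_a=\omega\wedge\ell\wedge\ell',\qquad
 \hat q_b=\omega\wedge\ell\wedge(\ell'+n_1).
\]
Here $\ell,\ell'$ are null with $g(\ell,\ell')=-1$, $\omega$ is simple and
orthogonal to them, and $n_1$ is a unit normal to $\Pi_a$.
\end{description}
Equation (\ref{rule}) is the characteristic equation of \cite{AIR}. The
proviso $\Delta\ne2$ is equivalent to the auxiliary restrictions placed there
on the incidence matrices.

\medskip\noindent{\bf Theorem.} {\it A harmonic superposition exists if and
only if every two of the branes are compatible at $(\eta,0)$. It is unique,
and it is given by
\begin{equation}\label{sol}
\begin{gathered}
 M(h)=\Phi_N^{h_N}\circ\dots\circ\Phi_1^{h_1}(\eta,0),\qquad
 e^{2B}=\prod_aH_a^{\frac{\sigma_ad_a}{D-2}},\\
 {\cal F}_K=\sqrt{\sigma_K}\sum_{a\in K}dh_a\wedge\la q_a,\cdot\ra_{M(h)} .
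\end{gathered}
\end{equation}
Here $H_a=1+h_a|q_a|$, and both $|q_a|$ and $P_a$ are evaluated after the
first $a-1$ stretchings. These fields are a smooth solution wherever all
$H_a>0$. This includes the region where all $h_a\ge0$, and there the result
does not depend on the order of the branes.}
\medskip

If all pairs are of type (O), then $H_a=1+h_a$ and (\ref{sol}) is the solution
of \cite{AIR}. The proof has five steps.

{\bf Step 1.} The field equations are reduced to a system in the variables $h_a$.

{\bf Step 2.} Its integrability conditions are evaluated at $h=0$.

{\bf Step 3.} They are solved, which gives the four positions.

{\bf Step 4.} Stretching along one brane is shown to preserve the
compatibility of all pairs.

{\bf Step 5.} The stretchings are shown to commute and to solve the system.

\medskip
We now carry out Step 1. Put $\Omega=e^{sB}\sqrt{-\det g}$. At a point where
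all $dh_a$ vanish the stress tensor is zero, and the traceless part of
$R_{\beta\gamma}$ is $-\sum_a\partial_a\ln\Omega\;\partial_\beta\partial_\gamma h_a$.
The Hessians of the $h_a$ are arbitrary traceless matrices. Hence $\Omega$ is
constant, and $\Omega=1$. Writing $J_\beta=(X_\beta,\xi_\beta)$ for the
$x$-derivatives of $M$, we then have $R_{i\beta}=0$ and
\[
 R^i{}_j=-e^{-2B}(\partial_\beta X_\beta)^i{}_j,\qquad
 R_{\beta\gamma}=-\delta_{\beta\gamma}\,\partial^2B-\tr X_\beta X_\gamma
 -\frac1s\tr X_\beta\tr X_\gamma .
\]

The two terms of $F^{(I)}$ have $1$ and $s+1$ transverse legs. The Maxwell
equations and Bianchi identities therefore split into $d{\cal F}_K=0$ and
$d(e^{-\alpha_K\cdot\phi}*{\cal F}_K)=0$ for every class, that is,
\begin{equation}\label{x1}
 \partial_\beta\la\pi_\gamma,\cdot\ra=\partial_\gamma\la\pi_\beta,\cdot\ra,
 \qquad \partial_\beta\pi_\beta=0 .
\end{equation}
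A magnetic term sources the metric and the dilatons in the same way as an
electric term of class $\bar K$. Apart from electric--magnetic cross terms,
the remaining equations are
\begin{align*}
 R_{MN}&=\tfrac12\partial_M\phi\cdot\partial_N\phi
 +\tfrac12\sum_Ke^{-\alpha_K\cdot\phi}\Big(\iota_M{\cal F}_K\cdot\iota_N{\cal F}_K
 -\frac{d_K}{D-2}G_{MN}\,{\cal F}_K\cdot{\cal F}_K\Big),\\
 \Box\phi&=-\tfrac12\sum_K\alpha_Ke^{-\alpha_K\cdot\phi}{\cal F}_K\cdot{\cal F}_K ,
\end{align*}
where $e^{-\alpha_K\cdot\phi}\iota_\beta{\cal F}_K\cdot\iota_\gamma{\cal F}_K
=-2\la\pi^K_\beta,\pi^K_\gamma\ra$. The $(ij)$ and dilaton equations combine
into the first of
\begin{equation}\label{x2}
 \partial_\beta J_\beta=\mu(\pi_\beta,\pi_\beta),\qquad
 (J_\beta,J_\gamma)=\la\pi_\beta,\pi_\gamma\ra .
\end{equation}
Its trace gives $\partial^2B=-\sum_Kd_K\la\pi^K_\beta,\pi^K_\beta\ra/(D-2)$.
This cancels the $\delta_{\beta\gamma}$ terms of the $(\beta\gamma)$ equation,
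which leaves the second of (\ref{x2}).

Counting transverse legs shows that cross terms occur only for $s=1$, and
only in the $(i\beta)$ equation. With signs that depend only on $I$, this
equation reads
\begin{equation}\label{mix}
 \sum_I\pm\sum_{a,b}dh_a\wedge dh_b\otimes
 \big(\iota_i\la\pi^K_a,\cdot\ra\big)\wedge\la\pi^{\bar K}_b,\cdot\ra=0
 \qquad(s=1).
\end{equation}
For simple multivectors the $n$-form
$(\iota_i\la q_a,\cdot\ra)\wedge\la q_b,\cdot\ra$ vanishes for all $i$ exactly
when $\Pi_a+\Pi_b\ne W$.

The gradients of the $h_a$ at a point are arbitrary. So (\ref{x1}) says that
$\partial_a\pi_b+2J_a\pi_b$ is symmetric and $\partial_a\pi_b$ is
antisymmetric in $a,b$. The first of (\ref{x2}) fixes the symmetric part of
$\partial_aJ_b$, while
$\partial_aJ_b-\partial_bJ_a=-2[J_a,J_b]$ holds identically. The field
equations are thus equivalent to (\ref{mix}) together with
\begin{align}
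 \partial_a\pi_b&=J_b\pi_a-J_a\pi_b,\label{h1}\\
 \partial_aJ_b&=\tfrac12\big(\mu(\pi_a,\pi_b)+\mu(\pi_b,\pi_a)\big)-[J_a,J_b],\label{h2}\\
 (J_a,J_b)&=\la\pi_a,\pi_b\ra .\label{h3}
\end{align}
Along each ray from $h=0$, equations (\ref{h1}), (\ref{h2}) and the
definition of $J_a$ are a closed system of ordinary differential equations
for $M,J_b,\pi_b$ with given initial data. This proves uniqueness.

\section{Characteristic equations}
Fix $a\ne b$ and put $c=\la\hat q_a,\hat q_b\ra$. At $h=0$, equation
(\ref{h3}) is the characteristic equation for arbitrary angles,
\begin{equation}\label{char}
 \tr P_aP_b-\frac{d_ad_b}{D-2}+\frac{\alpha_a\cdot\alpha_b}2
 =\sqrt{m_am_b}\;c .
\end{equation}
It is a single condition on all the angles. The other conditions appear at
the next order.

\medskip\noindent{\bf Step 2.}
We use the gradings defined by brane $a$. At $h=0$ put
\begin{gather*}
 k=1/m_a,\quad T=T_a,\quad u=\pi_a,\quad v=\pi_b,\quad Y=J_b=-T_b,\\
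 S=\tfrac12\big(\mu(u,v)+\mu(v,u)\big),\qquad
 w=\partial_a\pi_b=-\partial_b\pi_a=Yu+Tv .
\end{gather*}
Then $Tu=u$, $\partial_aJ_a=\mu(u,u)=T$ and $\partial_aJ_b=S+[T,Y]$. Write
$v=v^{(0)}+Zu+v'$ with $Z\in\fg^-$ and $v'\in V'$. By (\ref{mu}) we have
$\mu(u,\cdot)\in\fg^0\oplus\fg^+$ and $\mu(v,u)^-=kZ$, so that
\[
 S^-=\tfrac k2Z,\qquad w^{(1)}=\big(Y^-+(1-k)Z\big)u .
\]

Equation (\ref{h1}) gives $\partial_a\pi_a=0$, hence
$\partial_a\partial_a\pi_b=-\partial_b\partial_a\pi_a=0$. Differentiating
(\ref{h1}) with respect to $h_a$ therefore yields
\[
 \big(S+[T,Y]\big)u-Tv+Tw=0 .
\]
Its components in $V'$ and in $V^{(1)}$ are
\begin{equation}\label{i1}
 (T^2-T)v'=0,\qquad (1-2k)\big(Y^--\tfrac k2Z\big)=0 .
\end{equation}

Next we compute the mixed derivative of $J_a$ in both orders, using
(\ref{var}) and (\ref{h2}):
\begin{align*}
 \partial_b\partial_aJ_a&=-\mu(w,u)-\mu(u,w)+2\mu(u,Yu),\\
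 \partial_a\partial_bJ_a&=\tfrac12\big(\mu(w,u)+\mu(u,w)\big)-\mu(u,Tv)-\mu(v,u)\\
 &\qquad+[T,Y]-\big[T,S+[T,Y]\big].
\end{align*}
Equality of the $\fg^-$ components gives
\[
 -\tfrac32k\big(Y^-+(1-k)Z\big)+kZ+kY^--\tfrac12k^2Z+k^2Y^-=0,
\]
which is $(1-2k)(Y^-+Z)=0$. Since $k>0$, this and (\ref{i1}) force
$Y^-=Z=0$ unless $k=\frac12$. Now $Y^-=0$ means $P_a^\perp P_bP_a=0$, and the
projectors are self-adjoint. Thus
\begin{equation}\label{i2}
 \Delta_a\ne4\quad\Longrightarrow\quad [P_a,P_b]=0\ \text{ and }\ Z=0 .
\end{equation}

\noindent{\bf Step 3.}
Choose a basis of $\Pi_b$ consisting of a basis of $\Pi_b\cap\Pi_a$, a basis
of $\Pi_b\cap\Pi_a^\perp$, and $t$ further vectors $f_i$. The $P_af_i$ are
independent modulo $\Pi_b\cap\Pi_a$, and the $P_a^\perp f_i$ are independent
modulo $\Pi_b\cap\Pi_a^\perp$. So the numbers $\nu$ of legs in $\Pi_a$ that
occur in $q_b$ are $t+1$ consecutive integers, the least being
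$\dim(\Pi_a\cap\Pi_b)$. The projectors commute exactly when $t=0$.

{\it Different classes.} Here $v=v'$. By (\ref{i1}), the eigenvalues
(\ref{eig}) that occur in $q_b$ lie in $\{0,1\}$. They are spaced by $1/m_a$,
so $t=0$ or $m_a=1$. In the second case (\ref{i2}) gives $t=0$ as well.
Hence the projectors commute, and (\ref{char}) with $c=0$ is (\ref{rule}).
If the classes are $K$ and $\bar K$, then (\ref{rule}) gives
\begin{equation}\label{em}
 \dim(\Pi_a\cap\Pi_b)=m,\qquad \dim(\Pi_a+\Pi_b)=n+s-m .
\end{equation}
For $m=1$ this forces $s=1$ and $\Pi_a+\Pi_b=W$, which contradicts (\ref{mix})
at $h=0$. So the pair is of type (O).

{\it One class, $\Delta\ne4$.} For branes of one class put
$r=d-\dim(\Pi_a\cap\Pi_b)$. By (\ref{i2}), $q_b\in V^{(r)}$ and $r\ne1$.
Equation (\ref{char}) reads $m-r=mc$. If $r=0$, then $c=1$, which is (P).
If $r\ge2$, then $c=0$ and $m=r\ne1$, which is (O).

{\it One class, $\Delta=4$.} We call such a pair {\it flexible}, and every
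other pair {\it rigid}. The eigenvalue $1-j/2$ is negative for $j\ge3$, so
(\ref{i1}) gives $r\le2$. Equation (\ref{char}) is condition (a) of the
following lemma, which completes the proof of necessity.

\medskip\noindent{\bf Lemma 1.} {\it For a flexible pair with $r\le2$, and
any $M$ in which both planes are timelike, the following are equivalent:
(a) $\la\hat q_b,T_a\hat q_b\ra=c$; (b) the pair is compatible;
(c) $T_a\hat q_b=T_b\hat q_a$. They imply $0\le c\le1$.}

\smallskip\noindent{\it Proof.}
(a)$\Rightarrow$(b). The spaces $\Pi_a^\perp$ and $\Pi_b^\perp$ are Euclidean.
Take in each the orthogonal complement of their intersection. By the singular
value decomposition these complements have orthonormal bases $n_i$ and $n'_i$,
$i\le r$, with $g(n_i,n'_j)=\lambda_i\delta_{ij}$ and $\lambda_i\ge0$. Then
$\tr P_aP_b=d-r+\sum\lambda_i^2$, and Hodge duality gives
$c=\pm\prod\lambda_i$. Condition (a) becomes
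\[
 2-r+\sum_i\lambda_i^2=2c .
\]
If $r=0$, then $c=1$, which is (P). If $r=1$, then $\lambda_1=c=1$. The
vector $\ell=n_1'-n_1$ is then non-zero, null and tangent to $\Pi_a$, which
is (N). If $r=2$, then $\lambda_1=\lambda_2=\lambda$ and $c=\lambda^2$. The
two vectors $\lambda n_i-n'_i$ lie in $\Pi_a$, are independent, and have Gram
matrix $(1-\lambda^2)\delta_{ij}$. In Lorentzian signature this requires
$\lambda<1$. Writing $\lambda=\cos\theta$ and
$\lambda n_i-n'_i=e_i\sin\theta$, we obtain (A), or (O) when $\lambda=0$.

(b)$\Rightarrow$(c). In case (O) both sides vanish by (\ref{eig}). In cases
(P) and (N) both equal $\frac12(\hat q_a+\hat q_b)$. In case (A),
\[
 T_a\hat q_b=\tfrac12(\hat q_a+\hat q_b)
 -\tfrac12\sin^2\theta\;\omega\wedge(e_1\wedge e_2+n_1\wedge n_2).
\]
The last bivector is invariant under the rotation that takes $\hat q_a$ to
$\hat q_b$, so $T_b\hat q_a$ is given by the same expression.

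(c)$\Rightarrow$(a). Take the product with $\hat q_b$ and use
$T_b\hat q_b=\hat q_b$. \hfill$\square$

\section{Harmonic function rule}
We turn to sufficiency. Let ${\cal U}$ be the open set of those $M$ in which
all $\Pi_a$ are timelike. Let ${\cal C}\subset{\cal U}$ be the subset where
all pairs are compatible. In this section
\begin{equation}\label{first}
 \pi_a=q_a/\sqrt{m_a},\qquad J_a=-|q_a|T_a=-\mu(\pi_a,\pi_a)/|q_a| ,
\end{equation}
so $\pi_a$ is constant and $J_a$ is a function on ${\cal U}$. Let $\delta_a$
be the vector field on ${\cal U}$ described by $J_a$. Its flow is $\Phi_a^h$.
Note that a compatible flexible pair has $r\le2$, and that $r$ does not
depend on $M$.

\medskip\noindent{\bf Step 4.} We need two identities.

\medskip\noindent{\bf Lemma 2.} {\it At any $M$ where $a$ and $b$ are
compatible, including the case $a=b$,}
\begin{equation}\label{L2}
 J_a\pi_b=J_b\pi_a,\qquad \delta_a|q_b|=-\la q_a,q_b\ra,\qquad
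 \delta_aJ_b=\mu(\pi_b,\pi_a).
\end{equation}
{\it Proof.} For type (P) this follows from $|q|\mapsto|q|/H$ and (\ref{mu}).

For a rigid pair of type (O) we have $T_aq_b=T_bq_a=0$ by (\ref{eig}). The
stretching along $a$ changes neither $P_b$ nor $|q_b|$. Either the classes
differ or $r=m\ge3$, so $\la q_a,q_b\ra$ and $\mu(\pi_b,\pi_a)$ vanish. Thus
every term in (\ref{L2}) is zero.

For a flexible pair the first identity is Lemma 1(c). It gives
\[
 |q_b|\,\delta_a|q_b|=\la q_b,J_aq_b\ra=\la q_b,J_bq_a\ra=-|q_b|\la q_a,q_b\ra .
\]
Decompose $q_a=z_0+z_1+z_2$ in the grading defined by $b$. Then
$z_0=\la q_a,q_b\ra q_b/|q_b|^2$ and
$J_aq_b=J_bq_a=-|q_b|(z_0+\frac12z_1)$. Differentiating
$J_b=-\mu(q_b,q_b)/(2|q_b|)$ with the help of (\ref{var}), we find
\[
 \delta_aJ_b=\mu(q_b,z_0+\tfrac12z_1)-\tfrac12\mu(q_b,z_0)
 =\tfrac12\mu(q_b,q_a),
\]
because $\mu(q_b,z_2)=0$. \hfill$\square$

\medskip\noindent{\bf Lemma 3.} {\it For a flexible pair with $r\le2$, and
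all $M$ and $z\in V$, we have $\mu(q_a,z)\,q_b=\mu(q_b,z)\,q_a$.}

\smallskip\noindent{\it Proof.} Let $C=\sum Y_A\otimes Y^A$, summed over dual
bases of $\fg$. Then $\mu(q_a,z)q_b$ is the product of $z$ with the first
factor of $C(q_a\otimes q_b)$. Since $C$ commutes with the exchange of
factors, it is enough to show that $C(q_a\otimes q_b)$ is symmetric. Let
$E_{ij}$ be the matrix units of any basis $e_i$ of $W$. On $V_K\otimes V_K$,
\[
 C=\sum_{i,j}E_{ij}\otimes E_{ji}-\frac{d^2}{D-2}+\frac{\alpha\cdot\alpha}2
 =\sum_{i,j}E_{ij}\otimes E_{ji}+2-d .
\]
Choose the basis, not necessarily orthogonal, so that $q_a$ and $q_b$ are
monomials, and suppress their common factor. The constant and the terms with
$i=j$ contribute $(2-r)\,q_a\otimes q_b$. The case $r=0$ is trivial. For $r=1$
and $r=2$, with $e_{ij}=e_i\wedge e_j$,
\begin{align*}
 C(e_1\otimes e_2)&=e_1\otimes e_2+e_2\otimes e_1,\\
 C(e_{12}\otimes e_{34})&=e_{32}\otimes e_{14}+e_{14}\otimes e_{32}
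 +e_{24}\otimes e_{13}+e_{13}\otimes e_{24}.
\end{align*}
Both tensors are symmetric. \hfill$\square$

\medskip
When branes are viewed as root vectors of a Kac--Moody algebra, as in
\cite{EHW}, Lemma 3 expresses the vanishing of a commutator. It is the reason
why no three-brane condition appears.

\medskip\noindent{\bf Lemma 4.} {\it If $M\in{\cal C}$ and
$H=1+h|q_a|>0$, then $\Phi_a^h(M)\in{\cal C}$.}

\smallskip\noindent{\it Proof.}
{\it Pairs containing $a$.} If $(a,b)$ is rigid, the projectors commute. Then
$P_b$ is constant along the flow, $\Pi_b$ stays timelike, and the pair stays
compatible. If $(a,b)$ is flexible, write $\hat q_b=v_0+v_1+v_2$ at $M$ in
the grading defined by $a$. From $v_0=c\,\hat q_a$, Lemma 1(a) and
$\la\hat q_b,\hat q_b\ra=1$, the squares of $v_0,v_1,v_2$ are $c^2$,
$2c(1-c)$ and $(1-c)^2$. The flow multiplies them by $H^{-2}$, $H^{-1}$ and
$1$. So $|q_b|$ is multiplied by
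\begin{equation}\label{f}
 f=1-c+c/H,
\end{equation}
which is positive because $0\le c\le1$. Hence $\Pi_b$ stays timelike. The
new value of $c$ is $c/(Hf)$. The new value of
$\la\hat q_b,T_a\hat q_b\ra$ is
\[
 f^{-2}\big(c^2H^{-2}+c(1-c)H^{-1}\big)=c/(Hf).
\]
By Lemma 1 the pair stays compatible.

{\it Rigid pairs $(b,b')$.} Flexibility is transitive, so one of the two
branes, say $b'$, forms a rigid pair with $a$. Then $P_{b'}$ is constant
along the flow. It preserves $\Pi_b$ and remains self-adjoint, so it still
commutes with $P_b$. The other conditions in (P) and (O) do not involve $M$.

{\it Flexible pairs $(b,b')$.} By the first part of the proof, Lemma 2 applies
to $(a,b)$ and $(a,b')$ all along the flow. Together with Lemma 3 it gives
\[
 \delta_a\big(J_b\pi_{b'}-J_{b'}\pi_b\big)
 =\mu(\pi_b,\pi_a)\pi_{b'}-\mu(\pi_{b'},\pi_a)\pi_b=0 .
\]
So condition (c) of Lemma 1 is preserved. \hfill$\square$

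\medskip\noindent{\bf Step 5.}
Write $J_a=(X_a,\xi_a)$. Then
\[
 \delta_a\delta_b\,g=2g\,(2X_aX_b+\delta_aX_b),\qquad
 \delta_a\delta_b\,\phi=2\,\delta_a\xi_b .
\]
The first expression is a symmetric matrix, so the operator in brackets
equals its self-adjoint part. On ${\cal C}$, by (\ref{L2}) and (\ref{var}),
that part is $X_aX_b+X_bX_a$ plus the matrix part of
$\frac12(\mu(\pi_a,\pi_b)+\mu(\pi_b,\pi_a))$. This is symmetric in $a,b$. So
is $\delta_a\xi_b$, the dilaton part of $\mu(\pi_b,\pi_a)$. Hence
$[\delta_a,\delta_b]=0$ at every point of ${\cal C}$.

A trajectory of $\delta_b$ that starts in ${\cal C}$ stays there by Lemma 4.
The Lie derivative of $\delta_a$ vanishes along it, so the differential of
$\Phi_b^h$ carries $\delta_a$ into $\delta_a$. If $(\eta,0)\in{\cal C}$, the
map (\ref{sol}) therefore satisfies
\[
 M(h)\in{\cal C},\qquad \partial_aM=\delta_a\big|_{M(h)}
\]
on the domain ${\cal D}=\{H_1>0,\dots,H_N>0\}$. These equations do not refer
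to an ordering of the branes, and they determine $M$ on the region
$h_a\ge0$. This proves independence of the order.

It remains to check the field equations. Equation (\ref{h1}) is the first
identity of (\ref{L2}). The symmetric part of (\ref{h2}) follows from the
third identity, and the antisymmetric part holds for any $M(h)$. Equation
(\ref{h3}) follows from (\ref{first}):
\[
 (J_a,J_b)=-\frac{\la\pi_a,J_b\pi_a\ra}{|q_a|}
 =-\frac{\la\pi_a,J_a\pi_b\ra}{|q_a|}=\la\pi_a,\pi_b\ra .
\]
Finally let $s=1$, and let $a,b$ have classes $K,\bar K$. By (\ref{em}) and
$\Delta\ne2$ we have $m\ge2$ and $\Pi_a+\Pi_b\ne W$. So every term of
(\ref{mix}) vanishes. The formula for $B$ in (\ref{sol}) is $\Omega=1$. The
theorem is proved.

\section{ADM mass and area of horizon}
The functions $H_a$ depend on the ordering and in general are not harmonic.
Their products
\[
 \tau_K=\prod_{a\in K}H_a
\]
determine $B$ and $\phi$, and have a simple form.

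The domain ${\cal D}$ is simply connected, since $h\mapsto(H_a)$ maps it
diffeomorphically onto $(0,\infty)^N$. By (\ref{L2}) the one-form
$\sum_{a\in K}|q_a|\,dh_a$, evaluated at $M(h)$, is closed. Integrating it in
one variable after another gives $\ln\tau_K$. Hence, for $a,b\in K$,
\[
 \partial_a\tau_K=|q_a|\,\tau_K,\qquad
 \partial_a\partial_b\tau_K=\big(|q_a||q_b|-\la q_a,q_b\ra\big)\tau_K .
\]
In particular $\partial_a^2\tau_K=0$. So $\tau_K$ is a polynomial of degree at
most one in each variable,
\begin{equation}\label{tau}
 \tau_K=1+\sum_{a\in K}h_a+\sum_{a<b}(1-c_{ab})\,h_ah_b+\cdots,
\end{equation}
where $c_{ab}$ is the value of $c$ at $h=0$. Its coefficients are
non-negative. To see this, set to zero the variables missing from a given
monomial, send the others to $+\infty$, and use $\tau_K>0$. For two branes of
type (A), formula (\ref{f}) gives $\tau=1+h_1+h_2+h_1h_2\sin^2\theta$, in
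agreement with \cite{BMM}.

Call a configuration {\it static} if all $\Pi_a$ contain a common timelike
vector, which we take to be $\partial/\partial y^0$. Let the spatial $y^i$
have period $L$, and let $h_a=Q_a/|x|^s$ with $Q_a>0$. The ADM mass depends
only on the terms linear in $h$. It is therefore the sum of the masses of the
constituents, for all allowed angles.

In the static case $g_{00}=-e^{2B}\prod_K\tau_K^{-\sigma_K}$, and the other
components $g_{0i}$ vanish. Using $\Omega=1$, the surface of constant $y^0$
and $|x|$ has area
$\omega_{s+1}L^{n-1}|x|^{s+1}\prod_K\tau_K^{\sigma_K/2}$, where
$\omega_{s+1}$ is the volume of the unit sphere. As $x\to0$ this has a finite
non-zero limit exactly when
\begin{equation}\label{hor}
 \frac s2\sum_K\sigma_K\deg\tau_K=s+1 .
\end{equation}
The limit is
\begin{equation}\label{area}
 {\cal A}=\omega_{s+1}L^{n-1}\prod_K\big(\tau_K^{\rm top}(Q)\big)^{\sigma_K/2},
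\end{equation}
where $\tau_K^{\rm top}$ is the part of highest degree. Compared with
\cite{AIR}, the number of branes is replaced by the degree of $\tau_K$, and
the product of charges by $\tau_K^{\rm top}$.

\section{Restrictions on the dimension}
Suppose that no pair is of type (A) or (N). Then all projectors commute, and
they are diagonal in one orthonormal frame. After parallel branes are merged,
we obtain the solution of \cite{AIR}. So in a theory where no field has
$\Delta=4$, those solutions are the only harmonic superpositions.

\medskip\noindent{\bf Corollary.} {\it Let the dilaton product be positive
definite. A pair of type (A) can occur only for $8\le D\le11$. In $D=11$ it
must consist of membranes or of five-branes, with $\alpha=0$. For $D\ge12$
every static harmonic superposition is one of the solutions of \cite{AIR},
and type (N) can occur only for strings and $(D-5)$-branes.}

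\smallskip\noindent{\it Proof.} Put $\tilde d=D-2-d=n-d+s$. Since
$\alpha\cdot\alpha\ge0$, the condition $\Delta=4$ gives
\[
 (d-2)(\tilde d-2)\le4,
\]
with equality only for $\alpha=0$. Type (A) needs $d\ge3$ and $n-d\ge2$, so
$\tilde d\ge3$. Hence $6\le d+\tilde d\le9$, and the value $9$ requires
$\{d,\tilde d\}=\{3,6\}$. Type (N) needs $d,\tilde d\ge2$, so for $D\ge12$ one
of them equals $2$. Two planes of type (N) share no timelike vector, so they
do not occur in a static configuration. \hfill$\square$

\medskip
The inequality used here is familiar from supergravity, where $\Delta=4$ comes
from supersymmetry (see, e.g., \cite{AA}). In the corollary it comes from the
bosonic field equations alone.

\section{Examples in 10D and 11D supergravity}
{\it Calibrated planes.} Take static branes of one class with $\Delta=4$, and
write $q_a=e_0\wedge p_a$. Suppose that all $p_a$ are calibrated by one
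constant form $\psi$ \cite{HL}. This means that $\psi\le1$ on unit simple
spatial multivectors and $\psi(p_a)=1$. Then {\it a superposition exists if
and only if $r\le2$ for every pair.} Necessity is part of the theorem. For
sufficiency, put $z=e_0\wedge\psi^\sharp$. The first variation of $\psi$
vanishes at its maximum $p_a$, so $\mu(q_a,z)=\mu(q_a,q_a)=2T_a$ at $h=0$.
Lemma 3 then gives condition (c) of Lemma 1.

For instance, let $D=10$, $d=4$, $\alpha=0$ and $s=1$. Every finite family of
special Lagrangian planes of equal phase in $\mathbb C^3$, any two of which
share a line, gives a solution. The self-dual form
$({\cal F}+*{\cal F})/\sqrt2$ has the same stress tensor as ${\cal F}$,
because the cross term (\ref{mix}) vanishes for $\dim(\Pi_a+\Pi_b)\le6<n$. We
thus obtain D3-brane solutions of type IIB supergravity with one free
harmonic function for each plane.

\medskip\noindent{\it Branes with no common rest frame.} Let
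$W=\mathbb R^{1,1}\times\mathbb C^p$ with $\eta=-2\,dy^+dy^-+|dz|^2$. Take one
class with $d=n-2$ and $\Delta=4$. For unit vectors $\nu_a\in\mathbb C^p$ and
numbers $b_a\in\mathbb C$, let $\Pi_a$ be the kernel of
\[
 \zeta_a=\nu_a^\dagger dz+b_a\,dy^+ .
\]
It is the image of the static plane $\nu_a^\dagger z=0$, with its complex
orientation, under a null rotation. If $\nu_a$ and $\nu_b$ are independent, one
null rotation serves for both planes, and the pair is of type (A) or (O).
Otherwise it is of type (N) or (P). So any number of these branes can be
superposed, and (\ref{sol}) becomes
\begin{equation}\label{ex}
\begin{gathered}
 ds^2=\tau^{\frac d{D-2}}\Big[\tau^{-1}\Big(\eta+\sum_ah_a|\zeta_a|^2\Big)
 +dx^\beta dx^\beta\Big],\qquad \phi=-\frac\alpha2\ln\tau,\\
 \tau=\det{\cal H},\qquad {\cal H}=1+\sum_ah_a\nu_a\nu_a^\dagger .
\end{gathered}
\end{equation}
To verify this, put $\Gamma=\eta+\sum h_a|\zeta_a|^2$ and
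$\rho_a=\nu_a^\dagger{\cal H}^{-1}\nu_a=\partial_a\ln\tau$. Then
$\det\Gamma=-\tau^2$. The real and imaginary parts of $\zeta_a$ are
$\Gamma$-orthogonal, each with square $\rho_a$. It follows that
$\Gamma(q_a,q_a)=-\tau^2\rho_a^2$ and
$|\zeta_a|^2=\rho_a\Gamma(P_a^\perp\cdot,P_a^\perp\cdot)$. With $\Delta=4$, the
first relation gives $|q_a|=\rho_a$. The second then gives $J_a=-|q_a|T_a$,
which is the equation that determines (\ref{sol}).

For $b_a=0$, formula (\ref{ex}) has the Hermitian form found in
\cite{BMM,BLL}. For $D=11$, $d=6$, $p=3$ it describes moving five-branes. If
$N\ge4$ and the parameters are generic, every two of them have a common rest
frame, but the whole system has none.

\medskip\noindent{\it The Chern--Simons term.} For $D=11$, $d_I=3$ and no
dilaton, every solution (\ref{sol}) has $F\wedge F=0$. Indeed, the product of
two electric terms vanishes because the membranes share a direction. The
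product of two magnetic terms has $2s+2>s+2$ transverse legs. A mixed product
vanishes because, by (\ref{rule}), each membrane has a direction normal to
each five-brane. So all these configurations solve the full bosonic equations
of 11D supergravity.

\medskip
In conclusion, harmonic superposition in the theory (\ref{act}) is governed by
conditions on pairs alone, and every superposition is obtained by applying
the single-brane rule once for each brane. The classification concerns smeared
timelike branes with independent harmonic functions, in Lorentzian signature
and with $s\ge1$. It does not cover localized intersections, metrics with
$dx\,dy$ terms, or bound states in which several branes share one harmonic
function, as in \cite{IM2}.

\end{document}
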